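\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{quest}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\oo}{\mathcal O}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title{Gaiotto loci: singular targets and a converse to isotropy}
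\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaiotto's construction attaches a subset of $T^*\Bun_G$ to a Hamiltonian $G$-variety with a rescaling action. Ginzburg and Rozenblyum proved that this subset is isotropic if the variety is smooth. We prove it for all varieties with symplectic singularities, which answers a question of theirs. We then determine which constructible subsets arise: they are exactly the isotropic ones that have the evident symmetries. In particular, Gaiotto's locus need not have half the dimension. We show that this failure occurs already for symplectic representations, on every curve of genus at least two.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Statement of the results}

We work over $\C$. Varieties are reduced and separated, and may be disconnected. Stacks are classical, except in \S\ref{s:reduced}. Fix a smooth connected projective curve $\Sigma$ of genus $g\ge2$ with canonical bundle $K$, an integer $\ell\ge1$, and a line bundle $N$ with an isomorphism $N^\ell\cong K$. Let $G$ be a connected reductive group with Lie algebra $\g$, and put $H=G\times\Gm$. Structure groups act on the left. We write $N^\times$ for the $\Gm$-bundle on $\Sigma$ whose functions of weight $m$ are the sections of $N^m$.

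Let $Y$ be an $H$-variety and $\mu:Y\to\g^*$ a $G$-equivariant map of weight $\ell$ for $\Gm$. Let $\Sect(Y)$ be the stack of pairs $(P,s)$, where $P$ is a $G$-bundle on $\Sigma$ and $s:P\times_\Sigma N^\times\to Y$ is $H$-equivariant. The composite $\mu\circ s$ is a Higgs field, so we get a morphism
\[
\mu_{\Sect}:\ \Sect(Y)\longrightarrow T^*\Bun_G .
\]
The \emph{Gaiotto locus} $\Lambda(Y)$ is the set of isomorphism classes of Higgs bundles in its image.

Let $\theta$ be the canonical $1$-form on $T^*\Bun_G$ and $\omega=d\theta$. A set $\Lambda$ of Higgs bundles is \emph{constructible} if it is the set of members of a family parametrized by a variety. It is \emph{isotropic} if $\omega$ pulls back to zero on the base of any family that has a smooth base and all its members in $\Lambda$.

A \emph{chart} is a smooth morphism $U\to\Bun_G$ from a smooth connected variety. The embedding $U\times_{\Bun_G}T^*\Bun_G\hookrightarrow T^*U$ turns $\Lambda$ into a subset $\Lambda_U\subset T^*U$. By a \emph{component of defect $d$} of $\Lambda$ we mean an irreducible component of dimension $\dim U-d$ of the closure of some $\Lambda_U$. An isotropic set is \emph{Lagrangian} if all its components have defect zero.

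The main theorem of Ginzburg and Rozenblyum \cite[Theorem 1.3]{GR} concerns a smooth symplectic $Y$ with moment map $\mu$ and symplectic form of weight $\ell$. It says that $\mu_{\Sect}^*\omega$ vanishes over the open set $T^*\Bun_G^{reg}$ of Higgs bundles with only central automorphisms. They deduce this from a Lagrangian structure in the sense of derived geometry. The linear case is due to Gaiotto \cite{Ga}, see also Hitchin \cite{Hi}. Li \cite{Li} gave a proof by loop groups, valid on the whole stack, for smooth $Y$ and $\ell=2$. Our first result removes smoothness.

\begin{defn}
Let $Z$ be a smooth $H$-variety with an $H$-map $\pi:Z\to Y$. A \emph{Liouville form} on $Z$ is a $G$-invariant $1$-form $\lambda$ of weight $\ell$ such that $\lambda(x_Z)=\langle\mu\circ\pi,x\rangle$ for all $x\in\g$. Here $x_Z$ is the vector field given by $x$.
\end{defn}

\begin{thm}\label{t:iso}
Assume that $Y$ is the image of a proper $H$-map from a smooth variety with a Liouville form. Then $\mu_{\Sect}^*\theta$ pulls back to zero along every morphism from a smooth variety to $\Sect(Y)$. Moreover, $\Lambda(Y)$ is isotropic.
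\end{thm}

Recall from \cite{Be} that a normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form that extends to a regular $2$-form on any resolution.

\begin{cor}\label{c:sing}
The conclusions of Theorem \ref{t:iso} hold if the normalization of $Y$ has symplectic singularities, the symplectic form is $G$-invariant of weight $\ell$, and $\mu$ is a moment map. They also hold if $Y$ has an $H$-equivariant symplectic resolution with these properties. In particular, the Question in \cite[\S5.2]{GR} has a positive answer.
\end{cor}

The nilpotent cone $Y\subset\g^*$ gives the isotropy of the global nilpotent cone, see \cite{La,Gi}. One cannot replace symplectic singularities by the weaker condition that $Y$ has finitely many symplectic leaves; a counterexample is given in \S\ref{s:leaves}.

Next we ask whether the conclusion can be improved from isotropic to Lagrangian. Hitchin \cite[\S2]{Hi} points out that the general argument gives only isotropy, and he checks the dimension in examples. Branco \cite{Br} gives a sufficient condition of Petri type and treats the standard representation of $Sp_{2n}$. It turns out that no improvement is possible. Let $\Gamma$ be the finite group of automorphisms $f$ of $\Sigma$ with $f^*N\cong N$. It acts on Higgs bundles by pull-back, and $\C^\times$ acts by rescaling the Higgs field.

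\begin{thm}\label{t:conv}
For a constructible set $\Lambda$ of Higgs bundles, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda=\Lambda(M)$ for a smooth quasi-projective symplectic $H$-variety $M$, with Hamiltonian $G$-action and symplectic form of weight $\ell$.
\item[(b)] $\Lambda=\Lambda(Y)$ for some $Y$ as in Theorem \ref{t:iso}.
\item[(c)] $\Lambda$ is isotropic and stable under $\Gamma$ and $\C^\times$.
\end{enumerate}
\end{thm}

For example, take any bundle $P$ and any linear subspace of $T_P^*\Bun_G$. The union of its $\Gamma$-translates is a Gaiotto locus, and the proof gives a connected $M$ in this case.

The manifolds that we construct for Theorem \ref{t:conv} are far from linear. Our last result shows that the dimension also drops in Gaiotto's original setting.

\begin{thm}\label{t:lin}
Let $\ell=2$ and $M=V\oplus V^*$, where $V$ is a representation of $G$ and $\Gm$ acts on $M$ by scalars.
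\begin{enumerate}
\item[(i)] Let $G=GL_2$ and $V=S^2\C^2$. For every $d$ with $1\le d\le g$ and $d\not\equiv g \pmod 2$, the locus $\Lambda(M)$ has a component of defect $d$. If $g\ge2d+3$, there is such a component whose general point has a stable underlying bundle.
\item[(ii)] Let $g\ge3$ and $G=\Gm^4$, with basic characters $\chi_1,\dots,\chi_4$. Let $V$ have weights $\chi_1,\dots,\chi_4$ and $\chi_5=2\chi_1+\chi_2-\chi_3-\chi_4$. Then $\Lambda(M)$ has a component of defect $1$.
\end{enumerate}
\end{thm}

Here $\Sigma$ and the theta characteristic $N$ are arbitrary. Thus the locus of a symplectic representation fails to be Lagrangian on every curve of genus $g\ge2$. For $g\geq3$ this happens inside $T^*\Bun_G^{reg}$. By the involutivity theorem \cite{Gab}, the closure of such a locus is not the characteristic variety of any coherent $\mathcal D$-module on $\Bun_G$. We do not settle the case of a representation of a \emph{semisimple} group with the scalar action of $\Gm$, see \S\ref{s:open}.

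\section{Singular targets}

The proof in \cite{Gi} for the nilpotent cone lifts each section to the Springer resolution. In general we do not know that such a lift exists over $\Sigma$. We lift over a ramified cover instead and return by a trace. Kaledin \cite{Ka} uses finite covers in a similar way to descend forms to Poisson subvarieties.

For a principal bundle $Q$ on a smooth variety $B$, let $\At(Q)$ be the sheaf on $B$ of invariant vector fields on $Q$. It is an extension of $T_B$ by the adjoint bundle, and the class of this extension is the Atiyah class $\at(Q)$.

\begin{lem}\label{l:theta}
Let $(P,\phi)$ be a family of Higgs bundles over a smooth affine variety $S$, and put $B=S\times\Sigma$. View $\phi$ as a section of $\g_P^*\otimes\Omega^1_B$. Then the pull-back of $\theta$ to $S$ vanishes if and only if the class
\[
c=\langle\phi\wedge\at(P)\rangle\in H^1(B,\Omega^2_B)
\]
vanishes.
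\end{lem}

\begin{proof}
We have $\Omega^2_B=(\Omega^2_S\boxtimes\oo_\Sigma)\oplus(\Omega^1_S\boxtimes K)$. Since $\phi$ is a form along $\Sigma$, the class $c$ lies in the summand
\[
H^1(B,\Omega_S^1\boxtimes K)=H^0(S,\Omega^1_S)\otimes H^1(\Sigma,K)=H^0(S,\Omega^1_S).
\]
Only the $\Omega^1_S$-component of $\at(P)$ contributes, and this component is the Kodaira--Spencer class of $P$. So, up to sign, $c$ is the Serre pairing of $\phi$ with the Kodaira--Spencer class. That pairing is the pull-back of $\theta$.
\end{proof}

The following lemma is standard.

\begin{lem}\label{l:trace}
Let $q:W\to B$ be a proper, surjective, generically finite map of smooth irreducible varieties. Then $q^*:H^1(B,\Omega^2_B)\to H^1(W,\Omega^2_W)$ is injective.
\end{lem}

\begin{proof}
Let $n=\dim B$; we may assume $n\geq2$. Pull-back of $(n-2)$-forms gives a map
\[
\Omega^2_W=(\Omega_W^{n-2})^*\otimes\Omega^n_W\longrightarrow q^*(\Omega_B^{n-2})^*\otimes\Omega^n_W .
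\]
The projection formula and the trace $Rq_*\Omega^n_W\to\Omega^n_B$ then give a map $Rq_*\Omega^2_W\to\Omega^2_B$. Its composite with $\Omega^2_B\to Rq_*\Omega^2_W$ is an endomorphism of the vector bundle $\Omega^2_B$. This endomorphism is multiplication by $\deg q$ where $q$ is finite and \'etale, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iso}]
Let $Z\to Y$ be the given map and $\lambda$ the Liouville form. Consider a morphism $S\to\Sect(Y)$, where we may take $S$ smooth, affine and connected. It consists of a $G$-bundle $P$ on $B=S\times\Sigma$ and an equivariant map $s$ from $Q=P\times_\Sigma N^\times$ to $Y$. Put $\phi=\mu\circ s$.

The scheme $Q\times_YZ$ descends to an algebraic space that is proper and surjective over $B$. Take the closure of a closed point of its generic fibre, then apply Chow's lemma and resolve singularities. This gives a map $q:W\to B$ as in Lemma \ref{l:trace} and an equivariant lift $\tilde s:q^*Q\to Z$ of $s$.

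The $1$-form $\tilde s^*\lambda$ is $G$-invariant of weight $\ell$. Hence it defines a homomorphism $\At(q^*Q)\to q^*K$, where we write $K$ also for its pull-back to $B$. On the adjoint bundle $q^*\g_P\oplus\oo_W$ this homomorphism equals $(q^*\phi,f)$ for some section $f$ of $q^*K$, by the definition of a Liouville form. So the push-out of the Atiyah extension along $(q^*\phi,f)$ splits. In other words,
\[
\langle q^*\phi,\at(q^*P)\rangle+f\cdot\at(q^*N^\times)=0
\qquad\text{in }H^1(W,q^*K\otimes\Omega^1_W).
\]
Apply the wedge product $q^*K\otimes\Omega^1_W\to\Omega^2_W$. The second term maps to zero, because $\at(q^*N^\times)$ is pulled back from the curve $\Sigma$. The first term maps to $q^*c$. By Lemma \ref{l:trace} we get $c=0$, and Lemma \ref{l:theta} gives the first assertion.

Now let $S$ be a smooth connected base of a family of Higgs bundles, all of which lie in $\Lambda(Y)$. All the data are defined over a countable algebraically closed field $k\subset\C$. Choose a point of $S(\C)$ that is generic over $k$. A lift of this point to $\Sect(Y)$ is defined over a finitely generated extension of the function field of $S$ over $k$. Spreading out, we get a smooth variety $S'$ dominating $S$ over which the family lifts to $\Sect(Y)$. Then $\theta$ vanishes on $S'$, and so on $S$ by generic smoothness. Hence $\omega$ vanishes on $S$.
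\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sing}]
Let $Z$ be an $H$-equivariant resolution of the normalization of $Y$, which exists by functorial resolution \cite[Ch.~3]{Ko}, or the given symplectic resolution. It carries a regular $2$-form $\omega_Z$. This form is $G$-invariant, has weight $\ell$, and satisfies $i_{x_Z}\omega_Z=-d\langle\mu,x\rangle$, because these properties hold on a dense open set. Let $\eu$ generate the $\Gm$-action and put $\lambda=\frac1\ell i_{\eu}\omega_Z$. Then
\[
\lambda(x_Z)=\tfrac1\ell\,\eu\langle\mu,x\rangle=\langle\mu,x\rangle ,
\]
so $\lambda$ is a Liouville form.

The Question in \cite{GR} asks, for an affine cone $Y$ with a symplectic resolution, for a partition of $\Sect(Y)$ into substacks on which $\omega$ vanishes. By Theorem \ref{t:iso}, any partition into smooth locally closed substacks will do.
\end{proof}

\section{Generating functions and the converse}

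We first describe an arbitrary conic isotropic set by a generating function. For Lagrangian submanifolds this is H\"ormander's method \cite{Ho}. We add terms that cut the critical locus down to a prescribed subvariety.

\begin{lem}\label{l:gen}
Let $U$ be a smooth connected affine variety, $S$ a smooth affine variety, and $\xi:S\to T^*U$ a map along which the canonical $1$-form vanishes. Then for all large $n$ there is a function $F$ on $D=\A^n\times U$ such that, writing $p:D\to U$ for the projection,
\[
\xi(S)=\{(p(x),\eta)\in T^*U\ :\ x\in D,\ \ F(x)=0,\ \ dF_x=p^*\eta\}.
\]
\end{lem}

\begin{proof}
Choose a closed embedding $S\hookrightarrow\A^m$. Together with the map $S\to U$, it identifies $S$ with a smooth closed subvariety of $\A^m\times U$. Let $I=(h_1,\dots,h_r)$ be its ideal. By assumption the covectors $(0,\xi(s))$ are conormal to $S$, so they form an element of $I/I^2$. Lift it to $F_1\in I$. On $\A^{2r}\times\A^m\times U$, with new coordinates $u_i,v_i$, put
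\[
F=F_1+\sum_{i=1}^r\,(u_ih_i+u_i^2v_i).
\]
The equations $\partial F/\partial v_i=\partial F/\partial u_i=0$ say that all $u_i$ and $h_i$ vanish. So they hold exactly at the points with $u=0$ that lie over a point $s\in S$. At such a point $F=0$ and $dF=p^*\xi(s)$. To increase $n$, add variables on which $F$ does not depend.
\end{proof}

Next we realize $F$ by a Hamiltonian manifold. It is a twisted cotangent bundle with a rescaling action, of the kind considered in \cite[\S3]{BZSV}. The point is that $F$ can be encoded in the twist, because $H^1(\Sigma,K)=\C$.

\begin{prop}\label{p:real}
Let $D$ be a smooth connected affine variety, $F$ a function on $D$, and $\mathcal P$ a $G$-bundle on $D\times\Sigma$. For $x\in D$ let $P_x$ be the corresponding bundle on $\Sigma$, and let $\rho_x:H^0(\Sigma,\g^*_{P_x}\otimes K)\to T^*_xD$ be the transpose of the Kodaira--Spencer map. Then there is a connected $M$ as in Theorem \ref{t:conv}(a) with
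\[
\Lambda(M)=\Gamma\cdot\C^\times\cdot\{(P_x,\phi)\ :\ x\in D,\ \ F(x)=0,\ \ \rho_x(\phi)=dF_x\}.
\]
\end{prop}

\begin{proof}
\emph{Construction.} Let $X=\mathcal P\times_\Sigma N^\times$, a principal $H$-bundle over $D\times\Sigma$. Let $H$ act on $T^*X$ by the cotangent lift, followed by dilation of the fibres by $t^\ell$ for $t\in\Gm$. The symplectic form then has weight $\ell$.

Cover $\Sigma$ by affine open sets $\Sigma_0,\Sigma_1$, and let $X_0,X_1\subset X$ be their preimages. Choose $\beta\in H^0(\Sigma_0\cap\Sigma_1,K)$ representing $1\in H^1(\Sigma,K)$. The product $\Phi=F\beta$ is a $G$-invariant function of weight $\ell$ on $X_0\cap X_1$. Glue $T^*X_0$ to $T^*X_1$ by translation by $d\Phi$, and call the result $M$. The translation is symplectic and $H$-equivariant. It preserves the moment map for $G$, because $\Phi$ is $G$-invariant. So $M$ is a Hamiltonian manifold of the required kind. It is affine over $D\times\Sigma$, hence quasi-projective.

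\emph{Sections of $X$.} A point $(P,s)$ of $\Sect(M)$ gives an equivariant map $P\times_\Sigma N^\times\to X$. It covers a map $(x,f):\Sigma\to D\times\Sigma$, where $x$ is constant because $D$ is affine. The equivariant map amounts to isomorphisms $P\cong f^*P_x$ and $N\cong f^*N$. As $\deg N>0$, the map $f$ has degree one, so $f\in\Gamma$. After pulling back by $f^{-1}$ and acting by $\Gm$, we may assume that $f$ is the identity, that $P=P_x$, and that the map to $X$ is the inclusion of the part of $X$ over $\{x\}\times\Sigma$.

\emph{Lifts to $M$.} Let $E$ be the restriction of $\At(X)$ to $\{x\}\times\Sigma$. There is an exact sequence
\begin{equation}\label{e:at}
0\to\g_P\to E\to E_0\to0,\qquad E_0=(T_xD\otimes\oo_\Sigma)\oplus\At(N^\times).
\end{equation}
Being $G$-invariant, $d\Phi$ gives a section of $E_0^*\otimes K$ over $\Sigma_0\cap\Sigma_1$. An equivariant lift of our inclusion to $M$ is a pair of sections $\eta_i\in H^0(\Sigma_i,E^*\otimes K)$ with $\eta_1-\eta_0=d\Phi$. Its Higgs field is the common restriction of the $\eta_i$ to $\g_P$. Therefore a Higgs field $\phi$ comes from a lift if and only if
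\[
\delta(\phi)=[d\Phi]\qquad\text{in }H^1(\Sigma,E_0^*\otimes K),
\]
where $\delta$ is the connecting map of the dual of \eqref{e:at}, tensored with $K$.

By Serre duality we may test this equation against $H^0(\Sigma,E_0)$. Since $\Sigma$ has no vector fields, this space is $T_xD\oplus\C\,\eu$. Up to sign, $\delta$ is dual to the connecting map $H^0(\Sigma,E_0)\to H^1(\Sigma,\g_P)$. That map is the Kodaira--Spencer map on $T_xD$, and it kills $\eu$, which lifts to $E$. On the other side, $[d\Phi]$ takes the value $dF_x(v)$ on $v\in T_xD$ and the value $\ell F(x)$ on $\eu$. So the equation says that $\pm\rho_x(\phi)=dF_x$ and $F(x)=0$. The sign is absorbed by $\C^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
The proof of Corollary \ref{c:sing} shows that (a) implies (b). Assume (b). Then $\Lambda$ is isotropic by Theorem \ref{t:iso}. The $\Gm$-action on $Y$ rescales Higgs fields by $t^\ell$. For $f\in\Gamma$, an isomorphism $f^*N\cong N$ can be rescaled so that its $\ell$-th power is the canonical isomorphism $f^*K\cong K$. Pull-back by $f$ then acts on $\Sect(Y)$ compatibly with $\mu_{\Sect}$. This proves (c).

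Assume (c). If $S$ is the smooth base of a family in $\Lambda$, then so is $S\times\Gm$. The form $\omega$ pulls back to $dt\wedge\theta+t\,d\theta$ there, so $\theta$ vanishes on $S$.

Finitely many affine charts cover the bundles underlying $\Lambda$. For each such chart $U$, the set $\Lambda_U$ is constructible, hence a finite union of smooth affine locally closed subvarieties of $T^*U$. Apply Lemma \ref{l:gen} to their disjoint union. Then apply Proposition \ref{p:real} to the resulting $D$ and $F$, with the bundle pulled back from $U$. Since $\Lambda$ is stable under $\Gamma$ and $\C^\times$, we obtain a manifold whose Gaiotto locus lies in $\Lambda$ and contains the part of $\Lambda$ over the image of $U$. We may choose the numbers $n$ so that these manifolds have the same dimension. Their disjoint union is the required $M$.
\end{proof}

\section{The linear case}

In this section $N^2\cong K$. A point of $\Sect(V\oplus V^*)$ is a bundle $P$ with sections $s$ of $V_P\otimes N$ and $t$ of $V_P^*\otimes N$. The Higgs field is bilinear in $s$ and $t$. In particular, the Gaiotto locus contains the zero section.

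\begin{proof}[Proof of Theorem \ref{t:lin}(i)]
We sort the sections by their divisor of zeros, as one does for the nilpotent cone in rank two \cite{La}. For a rank two bundle $E$ put $A=\det E\otimes N$. Fix an integer $a\le(g-1)/2$. Let $\mathcal U\subset\Bun_G$ be the open substack defined by
\[
\deg A=a,\qquad h^0(A^2)=0,\qquad h^0(S^2E\otimes N)\le1 .
\]

\emph{The bundles with a section.} Let $E\in\mathcal U$, and let $s\neq0$ be a section of $S^2E\otimes N$. Its determinant is a section of $A^2$, so it vanishes. Hence $s$ is a section of $L^2\otimes N$ for a unique line subbundle $L\subset E$. Let $\Delta$ be its divisor, $d=\deg\Delta$, and $Q=E/L$. Then $d\equiv g-1\pmod2$. Also $d\le g$, because $h^0(\oo(\Delta))=1$.

Conversely, for $0\le d\le g$ with $d\equiv g-1\pmod 2$, let $\mathcal Z_d$ be the stack of extensions $0\to L\to E\to Q\to0$ with
\[
\deg(L^2\otimes N)=d,\qquad h^0(L^2\otimes N)=1,\qquad \deg A=a,\qquad h^0(A^2)=0 .
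\]
It is nonempty: take $\Delta$ and $Q$ general, and use $2a\le g-1$. The graded pieces of $S^2E\otimes N$ are
\[
L^2\otimes N=\oo(\Delta),\qquad L\otimes Q\otimes N=A,\qquad Q^2\otimes N=A^2(-\Delta).
\]
The last two have no sections. Thus $\bigsqcup_d\mathcal Z_d\to\mathcal U$ is representable and injective on points, and its image is the set of $E$ with $h^0(S^2E\otimes N)=1$.

The stack $\mathcal Z_d$ is smooth of finite type. The choice of $L$ contributes $d-1$ to its dimension, and the choice of $Q$ contributes $g-1$. The extension contributes $-\chi(L\otimes Q^{-1})=a-d+g-1$. So $\mathcal Z_d$ has pure dimension $2g-3+a$. Since $\dim\Bun_G=4g-4$, its image has codimension
\begin{equation}\label{e:codim}
2g-1-a .
\end{equation}
This does not depend on $d$. As the images are disjoint and finite in number, a general point of one of them lies in the closure of no other.

\emph{The Higgs fields.} Let $E$ come from $\mathcal Z_d$. Up to a nonzero constant, the Higgs field of $(s,t)$ is the composite $s\circ t:E\to E^*\otimes N\to E\otimes K$. It determines, and is determined by, the restriction of $t$ to the subbundle $L\otimes E\subset S^2E$. Every section of $(L\otimes E)^*\otimes N$ is such a restriction, because
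\[
H^1(Q^{-2}\otimes N)=H^0(Q^2\otimes N)^*=0 .
\]
We have $h^0(L\otimes E\otimes N)=1$ and $\deg(L\otimes E\otimes N)=d+a$. So the fibre of $\Lambda(M)$ over $E$ is a vector space of dimension
\begin{equation}\label{e:fibre}
h^1(L\otimes E\otimes N)=2g-1-a-d .
\end{equation}
This number is positive, since $a\le(g-1)/2$ and $d\le g$.

It follows that, near a general point of the image of $\mathcal Z_d$, the locus $\Lambda(M)$ is the union of the zero section and a nonzero vector bundle over that image. Comparing \eqref{e:codim} and \eqref{e:fibre}, we see that this vector bundle gives a component of defect $d$.

If $g\ge2d+3$, we may take $a=d+1$. Then $\deg Q=\deg L+1$, and a general extension is nonsplit because $h^1(L\otimes Q^{-1})=g$. A destabilizing line subbundle of $E$ would map isomorphically to $Q$. So a nonsplit extension is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}(ii)]
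For a $G$-bundle $P$ put $L_j=\chi_j(P)\otimes N$, so that $L_1^2\otimes L_2\cong L_3\otimes L_4\otimes L_5$. We use the chart $J\cong(\Pic^1\Sigma)^4$ on which all $L_j$ have degree one. It has dimension $4g$ and cotangent space $\g^*\otimes H^0(K)$.

Let $W_j\subset J$ be the smooth closed subvariety where $L_j\cong\oo(p_j)$ for a point $p_j\in\Sigma$. Off $W_j$, the weights $\pm\chi_j$ contribute nothing to the Higgs field. On $W_j$ they contribute the space $\chi_j\otimes H^0(K(-p_j))$, which is the conormal space to $W_j$. So the fibre of $\Lambda(M)$ over $P$ is the sum of the conormal spaces of those $W_j$ that contain $P$.

Any four of the $\chi_j$ are linearly independent, so any four of the $W_j$ meet transversally. Let $\Lambda'$ be the union of the conormal bundles of the intersections of at most four of the $W_j$, including the zero section. It is closed, and its fibres have dimension at most $4g-4$. The rest of $\Lambda(M)$ lies over
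\[
Z=\bigcap_jW_j=\{(p_j)\in\Sigma^5\ :\ 2p_1+p_2\sim p_3+p_4+p_5\}.
\]
As $g\ge3$, there are points $x\ne y$ with $h^0(2x+y)=1$. Near the point $(x,y,x,x,y)$ of $Z$, the linear equivalence above is an equality of divisors. It forces $p_1=p_3=p_4$ and $p_2=p_5$. So $Z$ is a surface near this point.

The relations among the five conormal spaces form the space
\[
\bigcap_jH^0(K(-p_j))=H^0(K(-p_1-p_2)),
\]
of dimension $g-2$. Hence their sum has dimension $5(g-1)-(g-2)=4g-3$. Thus $\Lambda(M)$ is locally the union of $\Lambda'$ and a vector bundle of rank $4g-3$ over a surface. This bundle is not contained in $\Lambda'$, and it has dimension $4g-1$.
\end{proof}

\section{Additional comments and questions}

\subsection{Finitely many leaves are not enough}\label{s:leaves}
A variety with symplectic singularities has finitely many symplectic leaves \cite{Ka}. It is natural to hope that Corollary \ref{c:sing} needs only this property.

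\begin{prop}
Let $G=\Gm$ and $\ell=1$. There is a normal Poisson $H$-variety $Y$ with two symplectic leaves, a symplectic form of weight $1$ on the open leaf, and a moment map $\mu$, such that $\Lambda(Y)$ contains a whole connected component of $T^*\Bun_G$.
\end{prop}

\begin{proof}
Let $Y_0=\Spec\C[u,v,w^{\pm1},\mu]$, with the form $du\wedge dv+d\mu\wedge d\log w$. Let $G$ scale $w$, and let $\Gm$ scale $u$ and $\mu$. The moment map is $\mu$. Put $v'=v-\mu/u$ and $w'=w/u$. The same form then equals $du\wedge dv'+d\mu\wedge d\log w'$.

Let $f$ be a binary sextic with distinct roots and $f(1,0)\ne0$. The surface $z^2=f(x_0,x_1)$ has the Jacobian Poisson bracket, which vanishes at the origin and is given elsewhere by the form $dx_1\wedge dx_0/z$. The involution $(x_0,x_1,z)\mapsto(-x_0,-x_1,z)$ preserves the bracket and fixes only the origin. So the quotient $C$ is a normal Poisson surface with two leaves. Put $u=x_0^2/z$ and $v'=x_1/x_0$ on $C$, and abbreviate $f(1,v')$ to $f(v')$. The form on $C$ becomes $du\wedge dv'$, and $\C[C]$ is generated by
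\[
x_0^2=\frac{1}{u^2f(v')},\qquad v'x_0^2,\qquad v'^2x_0^2,\qquad z=\frac1{u^3f(v')} .
\]

Let $Y_1=C\times\Spec\C[w'^{\pm1},\mu]$. The open sets $\{u\ne0,\ f(v')\ne0\}\subset Y_0$ and $\{x_0^2z\ne0\}\subset Y_1$ have the same coordinate ring $\C[u^{\pm1},v',f(v')^{-1},w^{\pm1},\mu]$. Glue $Y_0$ and $Y_1$ along them to get $Y$. This ring is generated by $\C[Y_0]$ and $\C[Y_1]$, because $u^{-1}=w'/w$ and $f(v')^{-1}=u^2x_0^2$. So $Y$ is separated. The brackets, the $H$-actions and the moment maps agree on the overlap, and $Y$ has two leaves.

Give $\A^1\times(\A^2\smallsetminus0)$ the coordinates $(\mu,\alpha,\beta)$. The formulas
\[
v=0,\qquad w=1/\alpha,\qquad u=\beta/\alpha,\qquad w'=1/\beta,\qquad v'=-\mu\alpha/\beta
\]
define a morphism from it to $Y$. Indeed, they map $\{\alpha\ne0\}$ to $Y_0$ and $\{\beta\ne0,\ f(v')\ne0\}$ to $Y_1$, and these sets form a cover because $f(1,0)\neq0$. The morphism is $H$-equivariant if $\mu,\alpha,\beta$ have weights $(0,1),(-1,0),(-1,1)$.

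So we get a point of $\Sect(Y)$ from any line bundle $L$, any sections $\alpha\in H^0(L)$ and $\beta\in H^0(L\otimes K)$ without common zeros, and any $\mu\in H^0(K)$. Its Higgs field is $\mu$. Such $\alpha,\beta$ exist for every $L$ of degree at least $2g$.
\end{proof}

\subsection{Where the defect comes from}\label{s:reduced}
Let $M$ be smooth symplectic, and let $\mathcal L$ be the pull-back of the derived stack of sections to a chart $U$. Compose the Lagrangian structure of \cite[\S4]{GR} with the Lagrangian correspondence given by $U\to\Bun_G$, see \cite{Ca}. This gives a Lagrangian structure on $\mathcal L\to T^*U$, and so a fibre sequence $\mathbb T_{\mathcal L}\to\mathbb T_{T^*U}|_{\mathcal L}\to\mathbb L_{\mathcal L}$. At each point, the image of the Zariski tangent space of $\mathcal L$ in that of $T^*U$ is therefore its own orthogonal. Hence every generically reduced component of the classical truncation of $\mathcal L$ has an image of dimension $\dim U$. This is a variant of the criterion in \cite{Br}. The components of positive defect in Theorem \ref{t:lin} thus come from components of $\Sect(M)$ that are nowhere reduced.

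\subsection{Semisimple groups}\label{s:open}
Theorem \ref{t:conv} applies to all reductive groups, but both groups in Theorem \ref{t:lin} have a centre of positive dimension. We used it to make $\chi(V_P\otimes N)$ negative. If $G$ is semisimple and $N^2\cong K$, this Euler characteristic is zero, and our examples do not carry over. The following case, which is the setting of \cite{Hi,Br}, is left open.

\begin{quest}
Let $G$ be semisimple and $M$ a symplectic representation on which $\Gm$ acts by scalars. Is $\Lambda(M)$ always Lagrangian?
\end{quest}

\end{document}
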